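# The Quantum Communication Complexity of Sparse Boolean Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many qubits two parties must exchange to multiply $n\times n$ Boolean matrices, one held by each party, when the product has at most $\ell$ ones. Jeffery and Le Gall (MFCS '16) gave a protocol using $O(\sqrt n\,\ell^{3/4}\log n)$ qubits, proved a lower bound of $\Omega(\sqrt{n\ell}+\ell)$, and asked whether their protocol is optimal.

We show that for all $n$ and $\ell$ the complexity is $\tilde\Theta(\sqrt n\,\rho(\ell)+\ell)$, where $\rho$ is an extremal function for Ruzsa–Szemerédi graphs. It follows that $\sqrt n\,\ell^{3/4}/2^{O(\sqrt{\log \ell})}$ qubits are necessary, so the exponent $3/4$ is optimal. It also follows that $o(\sqrt n\,\ell^{3/4})$ qubits suffice when $\ell\to\infty$ and $\ell=o(n^2/\log^{20}n)$. This refutes the "OR lemma" that Jeffery and Le Gall proposed as a route to the lower bound.

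The lower bound places independent disjointness instances on induced matchings. The upper bound shows that induced matchings are the only obstacle, by partitioning the undiscovered output entries according to how much it costs to search for them.

## 1 Introduction

We study the multiplication of two Boolean matrices that are stored at different sites and whose product is *sparse*. In database terms this is the composition join of two relations. Equivalently, each site holds a family of sets, and the task is to report all intersecting pairs. The number of such pairs is often far below the number of candidates, so one wants the communication to depend on the size of the output.

For a single pair of sets the task is set disjointness, whose quantum communication complexity is $\Theta(\sqrt n)$ [1, 7, 18]. For $n\times n$ matrices with $\ell$ ones in the product, Van Gucht, Williams, Woodruff and Zhang [22] showed that the classical complexity is $\tilde\Theta(n\sqrt\ell)$. Jeffery and Le Gall [15] found a cheaper quantum protocol and left its optimality as an open problem. For $\ell=n$ their bounds are $\Omega(n)$ and $\tilde O(n^{5/4})$.

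Our main contribution is a pair of bounds that match up to polylogarithmic factors over the whole parameter range. They give $n^{5/4-o(1)}$ for $\ell=n$, and show that the $o(1)$ term is governed by the Ruzsa–Szemerédi problem.

### 1.1 Preliminaries

Let $A,B\in\{0,1\}^{n\times n}$ with $n\ge2$. A *cell* is a pair $(i,j)$ consisting of a row and a column. For an *index* $k\in[n]$ let $S_k=\{i: A_{ik}=1\}$ and $T_k=\{j:B_{kj}=1\}$. We identify the Boolean product with the set of cells
$$P=\bigcup_{k} S_k\times T_k ,$$
and call $k$ a *witness* for the cells of $S_k\times T_k$. Logarithms are base 2, and $\tilde O,\tilde\Theta$ hide factors polylogarithmic in $n$.

**Communication model.** Alice and Bob exchange qubits, and local computation is free. The cost of a protocol is the worst-case number of qubits sent. We describe protocols with shared random bits and remove these at the end. Our upper bound needs no prior entanglement, and our lower bound holds even with it.

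**The problem.** Alice holds $A$ and Bob holds $B$. They know an integer $1\le\ell\le n^2$ and are promised that $|P|\le\ell$. Both must output $P$ with probability at least $2/3$. The least possible cost is denoted $Q(n,\ell)$.

**Induced matchings.** A *matching* $M$ is a set of cells in distinct rows and distinct columns. Its *span* is $\operatorname{span}(M)=\operatorname{rows}(M)\times\operatorname{columns}(M)$. It is *induced* in a set $E\supseteq M$ if $\operatorname{span}(M)\cap E=M$.

An *$(r,t)$-system* is a family of $t$ disjoint matchings of size $r$, each induced in their union. This is a bipartite Ruzsa–Szemerédi graph, and we allow it any number of rows and columns. Its *area* is the number of cells in the union of the $t$ spans. Define
$$\rho(\ell)=\max\{\,r\sqrt t:\ \text{there is an $(r,t)$-system of area at most }\ell\,\},\qquad \lambda(\ell)=\frac{\ell^{3/2}}{\rho(\ell)^2}.$$
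A system of area at most $\ell$ has $r^2\le\ell$ and $rt\le\ell$, and any $\ell$ cells form a $(1,\ell)$-system. Hence
$$\sqrt\ell\le\rho(\ell)\le\ell^{3/4}\qquad\text{and}\qquad 1\le\lambda(\ell)\le\sqrt\ell .$$
We write $\rho$ and $\lambda$ when the argument is $\ell$.

The customary form of the Ruzsa–Szemerédi problem bounds the number of rows and columns instead of the area. Let $\delta(h)$ be the largest density $|E|/h^2$ of a set $E\subseteq[h]\times[h]$ that can be partitioned into at most $h$ matchings induced in $E$.

**Fact 1** ([6, 13, 19]). *$2^{-O(\sqrt{\log h})}\le\delta(h)\le 2^{-\Omega(\log^* h)}$. In particular, $\delta(h)\to0$ as $h\to\infty$.*

Narrowing this gap is a long-standing open problem, also known as the $(6,3)$-problem.

### 1.2 Related work

The closest earlier work is that of Jeffery and Le Gall [15], who proved
$$\Omega(\sqrt{n\ell}+\ell)\le Q(n,\ell)\le O(\sqrt n\,\ell^{3/4}\log n).$$
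Their protocol, following the query algorithm of [14], maintains the set of ones found so far and searches for an index that covers a cell outside it. We keep this outline. They also showed that their upper bound would be tight up to logarithmic factors under the following *OR lemma* [15, Proposition 5.3]: computing the entrywise OR of $k$ independent $h\times h$ Boolean products costs $\Omega(\sqrt k\cdot Q(h,h^2))$.

Klauck, Špalek and de Wolf [16] proved a direct product theorem for disjointness and applied it to Boolean matrix products in bounded space. In the query model, Beame, Kornerup and Whitmeyer [4] embed OR instances of total cost $\Omega(\sqrt n\,\ell^{3/4})$ into any $\ell$ output cells. There, one factor of each elementary product can be fixed to one. In our communication bound both factors vary independently for each cell, and induced matchings make this possible.

Ruzsa–Szemerédi graphs have been connected to Boolean matrix multiplication before. Bansal and Williams [3] used triangle removal to speed up combinatorial algorithms. Das, Koucký and Saks [12] proved lower bounds for such algorithms using matrices whose inner indices are induced matchings, and our hard instance has the same pattern. Chen, Mukherjee and Yang [9] use these graphs in quantum query lower bounds. In dynamic matching, running times have been expressed through the unknown density of an ordered variant of these graphs [2, 5].

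Our protocol also uses two standard sampling techniques. Processing the input in random batches of doubling size is in the style of Clarkson and Shor [10]. Sampling at geometric rates to isolate one element is used by Seidel [20] to find witnesses.

### 1.3 New results

We first give a protocol whose cost depends on $\rho$.

**Theorem 1.** *For all $1\le \ell\le n^2$,*
$$Q(n,\ell)=O\big(\sqrt n\,\rho(\ell)\log^5(2\lambda(\ell))+\ell\log^5 n\big).$$

The logarithm in the first term is of $\lambda$, not of $n$. This matters because $\lambda$ is only known to grow very slowly. Our second result is a matching lower bound.

**Theorem 2.** *For all $1\le\ell\le n^2$, $\;Q(n,\ell)=\Omega\big(\sqrt n\,\rho(\ell)+\ell\big)$.*

The two bounds differ by a factor $O(\log^5 n)$. They have the following consequences.

**Corollary 1.** *Let $\delta=\delta(\lfloor\sqrt\ell\rfloor)$. Then*
$$\Omega\big(\delta\sqrt n\,\ell^{3/4}\big)\le Q(n,\ell)\le O\big(\delta^{1/7}\sqrt n\,\ell^{3/4}+\ell\log^5n\big).$$
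*In particular:*

- *(a) $Q(n,\ell)=\Omega\big(\sqrt n\,\ell^{3/4}/2^{O(\sqrt{\log\ell})}\big)$.*
- *(b) $Q(n,\ell)=o(\sqrt n\,\ell^{3/4})$ if $\ell\to\infty$ and $\ell=o(n^2/\log^{20}n)$.*
- *(c) $Q(n,n)\ge n^{5/4}/\log^{O(1)}n$ holds if and only if $\delta(h)\ge1/\log^{O(1)}h$.*
- *(d) The OR lemma is false: the entrywise OR of $h$ independent $h\times h$ Boolean products can be computed with $o(\sqrt h\cdot Q(h,h^2))$ qubits.*

We do not improve Fact 1. The corollary shows that an explicit formula for $Q(n,\ell)$ up to polylogarithmic factors would require progress on the $(6,3)$-problem.

**Paper structure.** Section 2 relates $\rho$ to $\delta$ and derives Corollary 1 from the two theorems. Section 3 proves Theorem 1. After an overview, it develops a search subroutine (Section 3.2) and a partition of the undiscovered cells (Section 3.3), and combines them in Sections 3.4 and 3.5. Section 4 proves Theorem 2.

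## 2 Induced matchings of bounded area

Every row or column used by an $(r,t)$-system contains at least $r$ cells of its area. So a system of area at most $\ell$ satisfies
$$\#\text{rows}\le \ell/r,\qquad \#\text{columns}\le\ell/r,\qquad t\le\ell/r. \tag{1}$$

**Lemma 1.** *Let $h=\lfloor\sqrt\ell\rfloor$ and $\delta=\delta(h)$. Then $\delta\,\ell^{3/4}/6\le\rho\le(2\delta)^{1/6}\ell^{3/4}$.*

*Proof.* Take a set of $\delta h^2$ cells in $[h]\times[h]$ that is partitioned into at most $h$ induced matchings. Cut each matching into pieces of size $r=\lceil\delta h/2\rceil$, discarding fewer than $\delta h/2$ cells per matching. The pieces form an $(r,t)$-system with $rt\ge\delta h^2/2$ and area at most $h^2\le\ell$. Thus $\rho^2\ge\delta^2h^3/4$, and the first inequality follows from $h\ge\sqrt\ell/2$.

For the second, take a system attaining $\rho$ and let $H=\lfloor\ell/r\rfloor\ge h$. By (1) we can label its rows, its columns and its matchings injectively by elements of $[H]$. Choose three independent random $h$-subsets of $[H]$, one for each kind of label, and keep the cells whose three labels are all chosen. What remains is a union of at most $h$ induced matchings in an $h\times h$ grid. Its expected size is $rt(h/H)^3$. Since $r=\rho^2/(rt)\ge\rho^2/\ell$, we get
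$$\delta\ \ge\ \frac{r^4t\,h}{\ell^3}\ =\ \frac{\rho^2r^2h}{\ell^3}\ \ge\ \frac{\rho^6}{2\ell^{9/2}}.\qquad\blacksquare$$

**Lemma 2.** *$\rho(4\ell)^2\le512\,\rho(\ell)^2$.*

*Proof.* Consider an $(r,t)$-system of area at most $4\ell$. If $r\le8$, then $r^2t\le32\ell\le32\rho(\ell)^2$. So let $r>8$.

The weight of a row is the number of cells of the area in that row. Put each row of weight above $\ell/2$ in a group by itself. Pack the other rows into groups, closing a group as soon as its weight exceeds $\ell/2$. There are at most 8 groups, and any group with more than one row has weight at most $\ell$.

Each matching has at least $r/8>1$ cells in some group, and that group has more than one row. One group plays this role for at least $t/8$ matchings. Restricting to it gives a $(\lceil r/8\rceil,\lceil t/8\rceil)$-system of area at most $\ell$. $\blacksquare$

*Proof (Corollary 1).* The lower bound is Theorem 2 together with Lemma 1. For the upper bound, $\log^5(2\lambda)=O(\lambda^{1/14})$ and $\lambda^{-1/2}\le(2\delta)^{1/6}$, so
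$$\rho\log^5(2\lambda)=O(\ell^{3/4}\lambda^{-3/7})=O(\delta^{1/7}\ell^{3/4}).$$
Parts (a) and (b) now follow from Fact 1. Part (c) follows from the two bounds with $\ell=n$, taking $n=h^2$ for the "only if" direction.

For (d), the entrywise OR of $h$ products is the product of an $h\times h^2$ matrix and an $h^2\times h$ matrix. After padding with zeros it costs at most $Q(h^2,h^2)$, which is $o(h^{5/2})$ by (b). On the other hand, $Q(h,h^2)=\Omega(h^2)$ by Theorem 2. $\blacksquare$

## 3 Upper bound

Throughout this section let
$$L=\lfloor\log(2\lambda)\rfloor\ge1,\qquad w_c=2\sqrt\ell/2^c\quad(0\le c\le L).$$
Then $\lambda<2^L\le2\lambda$, and therefore
$$w_L\ge1,\qquad w_L\,\ell\le2\rho^2,\qquad w_0\,\ell/\lambda=2\rho^2. \tag{2}$$

### 3.1 Protocol overview

We process the indices in random order, in batches of doubling size. When a batch of $m$ indices begins, both parties know the set $C$ of cells covered by earlier indices. Because the order is random, the batch contains only $O(\ell)$ pairs of a cell outside $C$ and a witness for it, in expectation.

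Suppose Alice has $w$ candidate rows per index, and $q$ of the candidates lead to a cell outside $C$. Quantum search finds them at a cost of about $\sqrt{mwq}$. With $w\approx\sqrt\ell$ and $q\approx\ell$ this is the bound of [15].

To do better, we partition the cells outside $C$ into classes and search each class separately. For a given class, Alice only proposes a row if some column distinguishes it from all her other rows. Such rows and columns form an induced matching. So a class needs a large $w$ only if it contains large induced matchings, and then the definition of $\rho$ limits its size. This gives $wq\approx\rho^2$ for every class.

This search misses a cell when several of Alice's rows compete for its column. We handle that by subsampling the rows. The few cells that are still missed are collected by a final unrestricted search.

### 3.2 Listing the intersection of lopsided sets

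We need quantum search without the usual logarithmic overhead. The following result of Chakraborty et al. extends the disjointness protocol of Aaronson and Ambainis [1].

**Fact 2** ([8, Theorem 1.2 and Remark 1.3], with OR as the outer function). *Let $f$ be a two-party Boolean function with a deterministic protocol of $\gamma\ge1$ bits. The OR of $d$ instances of $f$ can be computed with bounded error using $O(\gamma\sqrt d)$ qubits.*

The protocol in [8] starts from $O(\log d)$ EPR pairs, which can be sent within this budget.

At the same cost the parties can *find* an instance of value 1 with probability $2/3$, if one exists. They use binary search and repeat the test at depth $a$ a total of $O(a+1)$ times. Both the error probabilities and the costs then have convergent sums.

We say that a protocol *lists* $X\cap Y$ *with bound* $q$ if it has two properties:

- Both parties always obtain the same subset of $X\cap Y$.
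- If $|X\cap Y|\le q$, this subset is all of $X\cap Y$ with probability at least $2/3$.

Taking the union of $O(\log(1/\eta))$ runs reduces the failure probability to $\eta$.

**Lemma 3.** *Let $1\le s\le u$ and $q\ge1$. Suppose Alice has $X\subseteq[u]$ with $|X|\le s$, and Bob has an arbitrary $Y\subseteq[u]$. They can list $X\cap Y$ with bound $q$ using $O(\sqrt{sq}\,\log(2u/s))$ qubits.*

*Proof.* We may assume $q\le s$. We first describe a *sweep* with a parameter $1\le p\le s$. Let
$$g=\lceil4p\rceil,\qquad d=\lceil4s/g\rceil,\qquad b=\lceil u/(gd)\rceil .$$
Pad the universe to $gdb$ elements and permute it at random. Divide it into $g$ groups, each made of $d$ buckets of $b$ elements.

Call a bucket *positive* if it meets $X$ and its first element of $X$ belongs to $Y$. This can be decided with $O(\log 2b)$ bits: Alice sends the position of the element, and Bob answers. In each group the parties search for a positive bucket using Fact 2. They then run this deterministic test on the returned bucket, which verifies it and reveals the element. The cost of the sweep is
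$$O(g\sqrt d\log 2b)=O(\sqrt{sp}\,\log(2u/s)).$$

Suppose $|X\cap Y|\le p$, and fix $z\in X\cap Y$. Any other element shares the bucket of $z$ with probability at most $1/(gd)\le 1/(4s)$. It shares the group of $z$ with probability at most $1/g\le1/(4p)$. So with probability at least $1/2$, the element $z$ is the only one from $X$ in its bucket and the only one from $X\cap Y$ in its group. Hence the sweep finds $z$ with probability at least $1/3$.

The protocol has stages $a=0,\dots,\lfloor\log q\rfloor$. Stage $a$ performs $O(a+1)$ sweeps with $p=q/2^a$, and then Alice deletes the found elements from $X$. Suppose at most $p$ common elements remain when the stage begins. With a suitable constant, each survives with probability at most $2^{-a}/12$. By Markov's inequality, more than $p/2$ survive with probability at most $2^{-a}/6$.

These probabilities sum to less than $1/3$, and $p/2<1$ in the last stage. The cost bound follows because $\sum_a(a+1)2^{-a/2}$ converges. $\blacksquare$

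To keep $u/s$ small we will search only in sets of a special form. A set $X$ of positive integers is *compact* if it is empty or $|X|\cdot\max X\le2\ell$. Subsets of compact sets are compact, and a compact set has at most $\sqrt{2\ell}\le w_0$ elements.

**Lemma 4.** *Let $K$ be a set of $m$ indices, $1\le w\le2\sqrt\ell$ and $q\ge1$. For each $k\in K$, suppose Alice has a compact set $X_k$ with $|X_k|\le w$, and Bob has an arbitrary set $Y_k$. They can list $\{(k,i):i\in X_k\cap Y_k\}$ with bound $q$ using $O(\sqrt{mwq}\,\log(8\ell/w^2))$ qubits.*

*Proof.* For $a=0,\dots,\lfloor\log w\rfloor$ let $v=w/2^a$. In round $a$, Alice uses only the sets with $v/2<|X_k|\le v$. Their elements are less than $4\ell/v$, so Lemma 3 applies with $s=m\lfloor v\rfloor$ and $u=m\lfloor4\ell/v\rfloor$. Here $1\le u/s\le4^a\cdot8\ell/w^2$.

Reduce the failure probability of round $a$ to $2^{-a}/6$. The round then costs
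$$O\big((a+1)^2\,2^{-a/2}\sqrt{mwq}\,\log(8\ell/w^2)\big),$$
and summing over $a$ proves the lemma. $\blacksquare$

### 3.3 Partitioning the undiscovered cells

Fix $C\subseteq[n]\times[n]$ with $|C|\le\ell$. A *crown* is a matching $M$ that is disjoint from $C$ and satisfies $\operatorname{span}(M)\setminus M\subseteq C$. In other words, it is an induced matching of the complement of $C$. Subsets of crowns are crowns.

**Lemma 5.** *The cells outside $C$ have a partition $E_0,\dots,E_L$, depending only on $C$, such that for every $c$:*

1. *Every crown contained in $E_c$ has at most $w_c$ cells.*
2. *$w_c\cdot\min(|E_c|,\ell)=O(\rho^2)$.*

*Proof.* A crown of size $r$ has $r(r-1)\le\ell$, so $r\le\sqrt\ell+1\le w_0$.

For $c=0,\dots,L-1$ in turn, choose a maximal family of disjoint crowns of size exactly $r_c=\lfloor w_{c+1}\rfloor+1$ among the cells not yet assigned. Let $E_c$ be its union. By maximality, every crown among the remaining cells has size at most $w_{c+1}$. Let $E_L$ consist of the cells left at the end. This gives property 1.

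Property 2 holds for $c=L$ by (2). Let $c<L$ and $E_c\ne\emptyset$, so that $r_c\le w_0\le2\ell$. Take $t=\lceil\min(|E_c|,\ell)/r_c\rceil$ crowns from the family. The span of each consists of its own cells and cells of $C$. So they form an $(r_c,t)$-system of area at most $|C|+r_ct\le4\ell$. Since $w_c<2r_c$, Lemma 2 gives
$$w_c\min(|E_c|,\ell)\le2r_c^2t\le2\rho(4\ell)^2=O(\rho^2).\qquad\blacksquare$$

### 3.4 Processing a batch

Let $C$ be as above, and let $K$ be a set of $m$ indices. Both are known to both parties.

A *new triple* is a triple $(i,j,k)$ with $k\in K$ and $(i,j)\in(S_k\times T_k)\setminus C$. A cell is *new* if it occurs in a new triple, and *popular* if it occurs in more than $3L$ of them. For $\beta\ge1$, the pair $(C,K)$ is *$\beta$-good* if there are at most $\beta\ell$ new triples, and at most $\beta\ell/\lambda$ of them have a popular cell.

**Lemma 6.** *There is a protocol of cost $O(\sqrt{\beta m}\,\rho L^5+\beta\ell\log n)$ that outputs only new cells. If $(C,K)$ is $\beta$-good, it outputs all new cells with probability at least $2/3$.*

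*Proof.* Renumber the rows in non-increasing order of the number of cells of $C$ they contain, and likewise the columns. Then row $x$ and column $x$ each contain at most $\ell/x$ cells of $C$. Compactness refers to this numbering.

The protocol makes $O(L^3)$ calls to Lemmas 3 and 4. We repeat each call $O(\log 2L)$ times, so that their failure probabilities sum to at most $1/10$.

All other messages are classical. We will see that they total $O(\beta\ell\log n)$ bits on a $\beta$-good pair, apart from one end marker per call. The parties stop if this budget is exceeded. From now on assume that $(C,K)$ is $\beta$-good.

**Step 1: Indices with no compact side.** Suppose neither $S_k$ nor $T_k$ is compact. Let $x=\max S_k$ and $y=\max T_k$. If $x\ge y$, then $|T_k|>2\ell/y\ge2\ell/x$. Row $x$ has at most $\ell/x$ cells of $C$, so $k$ occurs in more than $|T_k|/2$ new triples. The case $y\ge x$ is symmetric.

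Hence there are at most $\beta\ell$ such indices, and their values $\min(|S_k|,|T_k|)$ sum to at most $2\beta\ell$. The parties list these indices by Lemma 3 with $s=u=m$ and $q=\beta\ell$. The call costs $O(\sqrt{\beta m\ell})=O(\sqrt{\beta m}\,\rho)$. For each listed index they exchange the two set sizes, the smaller set is sent, and its receiver announces the new cells. This takes $O(\beta\ell\log n)$ bits.

Steps 2–4 handle the indices with $S_k$ compact, and Alice uses $X_k=\emptyset$ for all other indices. Afterwards the steps are repeated with the roles of the parties, and of rows and columns, exchanged. That handles the indices with $T_k$ compact.

**Stars and searches.** A *star* is a pair $(k,j)$ such that $k\in K$, the set $S_k$ is compact, $j\in T_k$, and
$$D_{k,j}=\{i\in S_k:(i,j)\notin C\}$$
is nonempty. Whenever Bob announces a star, Alice replies with $D_{k,j}$, so both learn its new cells. Each star is announced at most once, for a total of $O(\beta\ell\log n)$ bits. It suffices to make Bob announce every star.

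A *search* is specified by Alice's sets $X_k\subseteq S_k$, a public set $E$ of cells outside $C$, and parameters $w,q$. Bob sets
$$Y_k=\{i:\ (i,j)\in E\text{ for some }j\in T_k\text{ such that }(k,j)\text{ has not been announced}\},$$
and the parties apply Lemma 4. For each listed pair $(k,i)$, Bob announces every unannounced $(k,j)$ with $j\in T_k$ and $(i,j)\notin C$. All of these are stars.

The number of pairs to be listed is at most the number of new triples that have their cell in $E$ and belong to an unannounced star.

**Step 2: Small stars.** For each $a=0,\dots,L$, perform $6L$ independent rounds. In a round, Alice samples a set $I$ of rows, including each independently with probability $2^{-a}$. Then, for each class $E_c$ of Lemma 5, the parties run a search with $E=E_c$, $w=w_c$,
$$q=q_c=\beta\big(3L\min(|E_c|,\ell)+\ell/\lambda\big),$$
and
$$X_k=\{i\in S_k\cap I:\ \text{some }j\text{ has }(i,j)\in E_c\text{ and }(i',j)\in C\text{ for all other }i'\in S_k\cap I\}.$$

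We check the two parameters. Choose one such column $j_i$ for each $i\in X_k$. For distinct $i,i'\in X_k$ we have $(i',j_i)\in C$ and $(i',j_{i'})\notin C$. So the columns $j_i$ are distinct, and the cells $(i,j_i)$ form a crown in $E_c$. Lemma 5 gives $|X_k|\le w_c$.

The number of new triples with cell in $E_c$ is at most $\beta\ell$. It is also at most $3L|E_c|+\beta\ell/\lambda$. So it is at most $q_c$. By Lemma 5 and (2),
$$w_cq_c=O(\beta L\rho^2).$$

Say that a round *hits* the star $(k,j)$ if $D_{k,j}\cap I$ is a single row $i$. In that case $(i,j)$ lies in some $E_c$, and in the search for this class we have $i\in X_k$. We also have $i\in Y_k$, unless the star has already been announced. So a star that is hit gets announced, provided the searches succeed.

Let $d=|D_{k,j}|\le2^L$ and $a=\lceil\log d\rceil$. A round with this value of $a$ hits the star with probability
$$d\,2^{-a}(1-2^{-a})^{d-1}\ge\frac1{2e}>\frac16 .$$
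So the star is never hit with probability at most $(5/6)^{6L}\le e^{-L}<1/\lambda$.

**Step 3: Large stars.** Perform $L$ independent rounds. In a round, Alice lets $X_k$ be a uniformly random subset of $S_k$ of size $\lceil|S_k|/2^L\rceil\le2w_L$. The parties run a search with $E$ equal to the complement of $C$, $w=2w_L=w_{L-1}$ and $q=\beta\ell$. By (2), $wq\le4\beta\rho^2$.

Such a round *hits* $(k,j)$ if $X_k$ meets $D_{k,j}$. Again, a star that is hit gets announced if the search succeeds. If $|D_{k,j}|>2^L$, a round fails to hit it with probability at most $(1-2^{-L})^{|D_{k,j}|}\le1/e$. So this star too is never hit with probability less than $1/\lambda$.

**Step 4: Remaining stars.** Whether a star is hit depends only on Alice's samples. By Steps 2 and 3, the expected number of new triples in stars that are never hit is at most $\beta\ell/\lambda$. With probability at least $49/50$ this number is at most $50\beta\ell/\lambda$.

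The parties run one more search, with $X_k=S_k$, $E$ equal to the complement of $C$, $w=w_0$ and $q=50\beta\ell/\lambda$. By (2), $wq=100\beta\rho^2$. If the bound $q$ is valid and the search succeeds, every remaining star is announced.

**Error and cost.** Counting both executions of Steps 2–4, the failure probability is at most $1/10+2/50<1/3$.

Every search has $wq=O(\beta L\rho^2)$ and $\log(8\ell/w^2)\le2L+1$. There are $O(L^3)$ calls, each repeated $O(\log2L)$ times. Together they cost
$$O\big(L^3\log(2L)\cdot\sqrt{\beta mL}\,\rho\cdot L\big)=O(\sqrt{\beta m}\,\rho L^5).\qquad\blacksquare$$

### 3.5 Communication complexity analysis

It remains to supply Lemma 6 with good batches.

*Proof (Theorem 1).* Add indices with $S_k=T_k=\emptyset$ until the number of indices is a power of two, $2^d<2n$. Order the indices uniformly at random.

For the first index, the parties tell each other whether their sets are empty. If neither is, each set has at most $\ell$ elements, and they exchange them.

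Next come phases $p=d,d-1,\dots,1$. In phase $p$ let $m=2^{d-p}$ and $\beta=100p^2$. Let $C$ be the set of cells found so far, and let $K$ consist of the indices in positions $m+1,\dots,2m$. The parties run Lemma 6 on $(C,K)$ a total of $O(\log\beta)$ times, so that on a $\beta$-good pair it fails with probability at most $1/\beta$. They then add all cells found to $C$. Only cells of $P$ are ever added, so $|C|\le\ell$ throughout.

Let $C^*$ be the set of cells covered by the first $m$ indices. We have $C=C^*$ if all earlier phases succeeded. We claim that $(C^*,K)$ is $\beta$-good with probability at least $1-2/\beta$.

Fix a cell of $P$, and condition on the unordered set of the first $2m$ indices. Suppose this set contains $v$ witnesses for the cell. With probability at most $2^{-v}$ they all lie in $K$, and then the cell is in exactly $v$ new triples. Otherwise it is in none.

Since $v2^{-v}\le1$, the expected number of new triples is at most $\ell$. The cell can be popular only if $v>3L$. Then $v\ge4$, so
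$$v2^{-v}\le2^{-v/2}\le2^{-L}<1/\lambda .$$
Hence the expected number of new triples with a popular cell is at most $\ell/\lambda$. Two applications of Markov's inequality prove the claim.

The protocol therefore outputs $P$ except with probability $\sum_p3/(100p^2)<1/20$. Its cost is
$$O(\ell\log n)+\sum_{p=1}^{d}O\Big(\log(2p)\,\big(p\sqrt{n/2^p}\,\rho L^5+p^2\ell\log n\big)\Big)=O\big(\sqrt n\,\rho L^5+\ell\log^5n\big).$$

Finally, there are at most $2^{2n^2}$ inputs. By Newman's argument [17], the shared randomness can be replaced by a choice among $O(n^2)$ fixed strings, with the error staying below $1/3$. Alice sends this choice using $O(\log n)$ bits. $\blacksquare$

## 4 Lower bound

We reduce from many independent instances of disjointness. In one instance of length $N$, Alice has $x\in\{0,1\}^N$, Bob has $y\in\{0,1\}^N$, and they must compute $\bigvee_z(x_z\wedge y_z)$.

**Fact 3** ([16]; see [21, Theorem 1.1] for prior entanglement). *Solving all of $k$ independent disjointness instances of length $N$ with probability at least $2/3$ requires $\Omega(k\sqrt N)$ qubits.*

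*Proof (Theorem 2).* The bound $\Omega(\ell)$ was observed in [15]. Let $B$ be the identity matrix, and let $A$ hold $\ell$ arbitrary bits in fixed positions and zeros elsewhere. Bob learns these bits from the product. This requires $\Omega(\ell)$ qubits, even with entanglement [11].

Now take an $(r,t)$-system $M_1,\dots,M_t$ of area at most $\ell$ with $r\sqrt t=\rho$. If $n<\ell/r$, then
$$\sqrt n\,\rho<\sqrt{\ell\cdot rt}\le\ell,$$
and we are done. So assume $n\ge\ell/r$. By (1), we may take the system to lie in $[n]\times[n]$, and we have $t\le n$. Let $N=\lfloor n/t\rfloor\ge n/(2t)$.

Suppose the parties hold one disjointness instance $(x^e,y^e)$ of length $N$ for each of the $rt$ cells $e$ of the system. Use the pairs $(a,z)\in[t]\times[N]$ as inner indices. For each $e=(i,j)\in M_a$ and $z\in[N]$, set
$$A_{i,(a,z)}=x^e_z,\qquad B_{(a,z),j}=y^e_z ,$$
and let all other entries be zero. This is well defined because $M_a$ is a matching. Each party builds its own matrix without communication.

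The index $(a,z)$ can only witness cells in $\operatorname{span}(M_a)$. So the product is contained in the union of the spans, and has at most $\ell$ ones on every input.

Consider a cell $e\in M_a$. Since the matchings are disjoint and induced, $e$ lies in the span of no other matching. Its witnesses therefore all have the form $(a,z)$, and
$$e\in P\iff\bigvee_{z\in[N]}\big(x^e_z\wedge y^e_z\big)=1 .$$
Thus the product reveals the answers to all $rt$ instances. By Fact 3,
$$Q(n,\ell)=\Omega(rt\sqrt N)=\Omega(r\sqrt t\,\sqrt n)=\Omega(\sqrt n\,\rho).\qquad\blacksquare$$
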